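\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\proof{\noindent\textit{Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\textbf{An elementary proof of the limit theorem for}}

\noindent{\Large\textbf{Galton-Watson processes with immigration}}

\bigskip

{\narrower

\noindent\textbf{Abstract.} We give a short proof of the theorem of Li
(2006) on the convergence in Skorokhod space of rescaled Galton-Watson
processes with immigration. One inequality for powers of numbers in
$[0,1]$ controls both the finite-dimensional distributions and the
oscillation of the paths. No approximation theorem for semigroups and
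no tightness criterion is used.

\smallskip

\noindent\textbf{Mathematics Subject Classification (2020):} 60J80, 60F17

\smallskip

\noindent\textbf{Keywords and phrases:} branching process, immigration,
scaling limit, Skorokhod topology, Laplace transform.

\smallskip

\noindent\textbf{Abbreviated Title:} An elementary proof of a limit theorem

\par}

\section{Introduction}

Fix two probability generating functions $g$ and $h$. A Markov chain
$\{y(n): n\ge0\}$ on the nonnegative integers is a \textit{Galton-Watson
process with immigration} (DBI-process) with parameters $(g,h)$ if
\begin{equation}\label{1.1}
\E\big[z^{y(n+1)}\,\big|\,y(n)=i\big]=g(z)^ih(z),\qquad 0\le z\le1.
\end{equation}
Its continuous counterpart is specified by two functions on
$\mathbb{R}_+=[0,\infty)$,
\begin{align}
R(\lambda)&=\beta\lambda-\alpha\lambda^2
 -\int_0^\infty(e^{-\lambda u}-1+\lambda u)\mu(du),\label{1.2}\\
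F(\lambda)&=b\lambda+\int_0^\infty(1-e^{-\lambda u})m(du).\label{1.3}
\end{align}
Here $\beta\in\mathbb{R}$, $\alpha,b\ge0$, and the measures
$(u\land u^2)\mu(du)$ and $(1\land u)m(du)$ on $(0,\infty)$ are finite.
For $\lambda>0$ put $e_\lambda(x)=e^{-\lambda x}$ and define
\begin{equation}\label{1.4}
\psi_t(\lambda)=\lambda+\int_0^tR(\psi_s(\lambda))ds,\qquad
c_t(\lambda)=\exp\Big\{-\int_0^tF(\psi_s(\lambda))ds\Big\}.
\end{equation}
Since $R$ is locally Lipschitz, $R(0)=0$ and $R(\lambda)\le\beta\lambda$,
the first equation has a unique solution, and
$0<\psi_t(\lambda)\le\lambda e^{\beta t}$. The \textit{continuous state
branching process with immigration} (CBI-process) with parameters
$(R,F)$, introduced by Kawazu and Watanabe (1971), is the c\`adl\`ag
Markov process $\{y(t):t\ge0\}$ in $\mathbb{R}_+$ whose transition
semigroup satisfies
\begin{equation}\label{1.5}
P_te_\lambda=c_t(\lambda)\,e_{\psi_t(\lambda)},\qquad t\ge0,\ \lambda>0.
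\end{equation}

For each $k\ge1$ take a number $\gamma_k>0$ and a DBI-process
$\{y_k(n):n\ge0\}$ with parameters $(g_k,h_k)$. Write
$X_k(t)=y_k([\gamma_kt])/k$, where $[\,\cdot\,]$ is the integer part, and
for $0\le\lambda\le k$ write
\begin{equation}\label{1.6}
R_k(\lambda)=k\gamma_k[(1-\lambda/k)-g_k(1-\lambda/k)],\qquad
F_k(\lambda)=\gamma_k[1-h_k(1-\lambda/k)].
\end{equation}
Kawazu and Watanabe (1971) obtained convergence of finite-dimensional
distributions from hypotheses on the iterates of $g_k$. Li (2006,
Theorem~2.1) obtained convergence in the Skorokhod space
$D=D([0,\infty),\mathbb{R}_+)$ from the following hypotheses on a single
generation:

\smallskip

(1.A) $\gamma_k\to\infty$, and $\gamma_k/k$ has a finite limit.

(1.B) $F_k$ converges pointwise on $\mathbb{R}_+$ to a continuous
function $F$.

(1.C) $R_k$ converges pointwise on $\mathbb{R}_+$ to a continuous
function $R$, and on every bounded interval the $R_k$ have a common
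Lipschitz constant.

\begin{theorem}[Li, 2006]\label{t1.1}
Assume {\rm(1.A)}, {\rm(1.B)} and {\rm(1.C)}. Then $R$ and $F$ are of the
forms \eqref{1.2} and \eqref{1.3}. If moreover $y_k(0)/k\to y(0)$ in
distribution, then $X_k$ converges in distribution on $D$ to the
CBI-process with parameters $(R,F)$ started from $y(0)$.
\end{theorem}

The original proof expands the discrete generators, identifies a core
for the limiting generator, and applies the approximation theorems of
Ethier and Kurtz (1986, pp.~226 and 233--234). The simplest proof known
to us is the later one in Li (2012, Sections~2.1 and~3.3; 2019,
Sections~2 and~5), which builds on Aliev and Shchurenkov (1982) and no
longer needs the convergence of $\gamma_k/k$. There the logarithms of the
iterates of $g_k$ are bounded a priori and shown to converge by
Gronwall's inequality. The Stone-Weierstrass theorem and the same results
of Ethier and Kurtz then give convergence in $D$. Caballero et al.\
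(2013) reach a related theorem through the stability of a Lamperti-type
time change.

The aim of this note is to prove Theorem~\ref{t1.1} without these tools.
We compare one step of the chain with one step of the limit process,
uniformly in the state, by the inequality \eqref{2.1} below. Adding up
the errors gives the finite-dimensional distributions, so the iterates of
$g_k$ are never estimated. The same inequality shows that the chain is
unlikely to move twice in a short time. Its path is therefore close in
$D$ to a step function built from finitely many of its values, and the
theorem follows.

Several of the devices are borrowed. The telescoping sum in
Lemma~\ref{l2.2} is the classical one of Trotter (1958), and Li (2006)
already exploits the fact that $P_t$ preserves exponentials. The distance
$|e^{-x}-e^{-x'}|$ is used for branching processes by Bansaye and Simatos
(2015) and Fang et al.\ (2022). Deducing convergence in $D$ from exit
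estimates that are uniform in the state is an idea of Skorokhod; see
Gikhman and Skorokhod (1974, p.~431) and B\"ottcher (2014). For
approximation by step functions on a grid, see Pollard (1984, Chapters~V
and~VI) and Billingsley (1999, Section~12). Our contribution is to
observe that \eqref{2.1} supplies all the estimates these devices need.
The forms of them that we use are proved below.

\section{The limit theorem}

Throughout this section $\{y(t):t\ge0\}$ is a CBI-process whose parameters
$(R,F)$ are given by \eqref{1.2} and \eqref{1.3}. We assume only the
following:

\smallskip

(2.A) $\gamma_k\to\infty$, and $R_k\to R$ and $F_k\to F$ pointwise on
$(0,\infty)$.

(2.B) $y_k(0)/k\to y(0)$ in distribution.

\smallskip

\noindent The functions $R_k$ and $F_k$ are concave, so their convergence
is uniform on compact subsets of $(0,\infty)$; see Rockafellar (1970,
Theorem~10.8). Let $Q_k$ be the transition operator of the chain
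$Y_k(n)=y_k(n)/k$, and let $\|\cdot\|_k$ be the supremum norm on its state
space $E_k=\{0,1/k,2/k,\dots\}$.

For $p,q,u\in[0,1]$, $v\in[0,1)$ and any integer $i\ge0$ we have
\begin{equation}\label{2.1}
|pu^i-qv^i|\le|p-q|+\frac{|u-v|}{1-v},
\end{equation}
because $|u^i-v^i|=|u-v|\sum_{j<i}u^{i-1-j}v^j\le|u-v|\sum_{j\ge0}v^j$.

\begin{lemma}\label{l2.1}
Uniformly for $\lambda$ in any compact set $K\subset(0,\infty)$,
\[
\|Q_ke_\lambda-e_\lambda\|_k=O(1/\gamma_k)\quad\text{and}\quad
\|Q_ke_\lambda-P_{1/\gamma_k}e_\lambda\|_k=o(1/\gamma_k).
\]
\end{lemma}

\proof All error terms below are uniform in $\lambda\in K$. Put
$z=e^{-\lambda/k}$, so that $k(1-z)=\lambda+o(1)$. At the point $i/k$ the
functions $e_\lambda$, $Q_ke_\lambda$ and $P_{1/\gamma_k}e_\lambda$ take
the values $z^i$, $pu^i$ and $qv^i$, where
\[
p=h_k(z),\quad u=g_k(z),\quad q=c_{1/\gamma_k}(\lambda),\quad
v=\exp\{-\psi_{1/\gamma_k}(\lambda)/k\}.
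\]
Evaluating \eqref{1.6} at $k(1-z)$ gives
\begin{equation}\label{2.2}
p=1-\frac{F(\lambda)+o(1)}{\gamma_k},\qquad
u=z-\frac{R(\lambda)+o(1)}{k\gamma_k}.
\end{equation}
By \eqref{2.1}, $|pu^i-z^i|\le|p-1|+|u-z|/(1-z)=O(1/\gamma_k)$, which is the
first assertion. Next, \eqref{1.4} and the continuity of $R$ and $F$ give
\[
q=\exp\Big\{-\frac{F(\lambda)+o(1)}{\gamma_k}\Big\},\qquad
v=z\exp\Big\{-\frac{R(\lambda)+o(1)}{k\gamma_k}\Big\}.
\]
Since $z\to1$, the pair $(q,v)$ also has the expansions \eqref{2.2}. Hence
$p-q=o(1/\gamma_k)$, $k(u-v)=o(1/\gamma_k)$ and $k(1-v)=\lambda+o(1)$, and
\eqref{2.1} gives the second assertion. \qed

\begin{lemma}\label{l2.2}
The finite-dimensional distributions of $X_k$ converge to those of $y$.
\end{lemma}

\proof Let $\lambda>0$ and let $n=n(k)$ satisfy $n/\gamma_k\to t$. On $E_k$
we have
\[
Q_k^ne_\lambda-P_{n/\gamma_k}e_\lambda
=\sum_{j=0}^{n-1}Q_k^{n-1-j}\,(Q_k-P_{1/\gamma_k})\,P_{j/\gamma_k}e_\lambda .
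\]
By \eqref{1.5}, for large $k$ each $P_{j/\gamma_k}e_\lambda$ is of the form
$ce_{\lambda'}$, with $0<c\le1$ and $\lambda'$ in the compact set
$\{\psi_s(\lambda):0\le s\le t+1\}\subset(0,\infty)$. As $Q_k$ is a
contraction, Lemma~\ref{l2.1} shows that the sum has norm at most
$n\cdot o(1/\gamma_k)=o(1)$. Also
$P_{n/\gamma_k}e_\lambda\to P_te_\lambda$ uniformly, by \eqref{1.5} and
$\psi_t(\lambda)>0$. Therefore
\begin{equation}\label{2.3}
\|Q_k^ne_\lambda-P_te_\lambda\|_k\to0.
\end{equation}

By the continuity theorem for Laplace transforms, it is enough to show that
\[
\E\prod_{j=0}^le_{\lambda_j}(X_k(r_j))\to\E\prod_{j=0}^le_{\lambda_j}(y(r_j))
\]
whenever $0=r_0<\dots<r_l$ and $\lambda_0,\dots,\lambda_l>0$. For $l=0$ this
is (2.B). For $l\ge1$, the Markov property lets us replace the last factor
by $P_{r_l-r_{l-1}}e_{\lambda_l}$ evaluated at the position at time
$r_{l-1}$. The replacement is exact on the right, and by \eqref{2.3} it
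costs $o(1)$ on the left. By \eqref{1.5} the new factor merges with the
preceding one into a constant times an exponential, so induction on $l$
applies. \qed

To control the paths we measure distances in $\mathbb{R}_+$ by
$\rho(x,x')=|e^{-x}-e^{-x'}|$.

\begin{lemma}\label{l2.3}
There is a constant $C$ such that, for all $k,n\ge1$, $x\in E_k$ and
$\eps>0$, the chain $Y_k$ started from $x$ satisfies
\[
\Pr_x\Big\{\max_{j\le n}\rho(Y_k(j),x)>\eps\Big\}\le\frac{Cn}{\gamma_k\eps^2}.
\]
\end{lemma}

\proof Let $f=\rho(\cdot,x)^2=e_2-2e^{-x}e_1+e^{-2x}$. By Lemma~\ref{l2.1},
$Q_kf\le f+C/\gamma_k$ with $C$ independent of $k$ and $x$. Thus
$f(Y_k(j))-Cj/\gamma_k$ is a supermartingale starting from $0$. If $\sigma$
is the first $j$ with $f(Y_k(j))>\eps^2$, optional stopping gives
$\eps^2\Pr_x\{\sigma\le n\}\le\E_xf(Y_k(\sigma\land n))\le Cn/\gamma_k$. \qed

Let $\Theta$ be the set of increasing homeomorphisms of $[0,\infty)$. Recall
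that $w_n\to w$ in $D$ if and only if there are $\theta_n\in\Theta$ such that
$\theta_n(t)-t\to0$ uniformly and $w_n\circ\theta_n\to w$ uniformly on
bounded intervals; see Jacod and Shiryaev (2003, Theorem~VI.1.14). Since each
$w\in D$ is nonnegative and locally bounded, this is convergence in the
metric
\[
d(w,w')=\inf_{\theta\in\Theta}\sup_{t\ge0}\Big\{|\theta(t)-t|\vee
\big|e^{-\theta(t)-w(\theta(t))}-e^{-t-w'(t)}\big|\Big\}\le1.
\]

Given $0<\delta<\eps<1$, put $T=\log(1/\eps)$, $N=[T/\delta]+1$ and
$t_j=j\delta$, so that $T<t_N<T+1$. For $w\in D$ let $w^\delta$ be the step
function equal to $w(t_j)$ on $[t_j,t_{j+1})$ for $j<N$, and to $w(t_N)$ on
$[t_N,\infty)$. Call $w$ \textit{good on} $[t_{j-1},t_j]$ if there is
$s_j\in(t_{j-1},t_j]$ such that
\[
\rho(w(\cdot),w(t_{j-1}))\le2\eps\ \text{ on }[t_{j-1},s_j),\qquad
\rho(w(\cdot),w(t_j))\le2\eps\ \text{ on }[s_j,t_j].
\]
Call $w$ \textit{good} if this holds for $j=1,\dots,N$.

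\begin{lemma}\label{l2.4}
{\rm(i)} If $w$ is good, then $d(w,w^\delta)\le3\eps$. {\rm(ii)} For fixed
$\eps$, every $w\in D$ is good for all sufficiently small $\delta$.
\end{lemma}

\proof (i) Put $s_0=0$. Define $\theta\in\Theta$ by $\theta(t_j)=s_j$ for
$j\le N$, linear interpolation in between, and slope one after $t_N$. Then
$|\theta(t)-t|\le\delta$. For $j<N$ the map $\theta$ sends $[t_j,t_{j+1})$ onto
$[s_j,s_{j+1})$, where $\rho(w(\cdot),w(t_j))\le2\eps$. For $t\ge t_N$ we have
$e^{-t}\le\eps$. Hence, for all $t\ge0$,
\[
\big|e^{-\theta(t)-w(\theta(t))}-e^{-t-w^\delta(t)}\big|
\le\delta+e^{-t}\rho\big(w(\theta(t)),w^\delta(t)\big)\le3\eps.
\]

(ii) Since $w$ is c\`adl\`ag, $[0,T+1)$ can be cut into finitely many
intervals, closed on the left and open on the right, on each of which $w$
oscillates by at most $\eps$. If $\delta$ is less than their lengths, then
$(t_{j-1},t_j]$ contains at most one cut point. Take $s_j$ to be that point,
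or $t_j$ if there is none. \qed

\begin{theorem}\label{t2.1}
Under {\rm(2.A)} and {\rm(2.B)}, $X_k$ converges to $y$ in distribution on $D$.
\end{theorem}

\proof Fix $j\le N$ and put $i=[\gamma_kt_{j-1}]$ and $i'=[\gamma_kt_j]$. With
$\inf\emptyset=\infty$, consider the two successive exit times
\[
\sigma=\inf\{n>i:\rho(Y_k(n),Y_k(i))>\eps\},\qquad
\tau=\inf\{n>\sigma:\rho(Y_k(n),Y_k(\sigma))>\eps\}.
\]
If $\tau>i'$, then $X_k$ is good on $[t_{j-1},t_j]$ with
$s_j=(\sigma/\gamma_k)\land t_j$. If $\tau\le i'$, then both $\sigma-i$ and
$\tau-\sigma$ are at most $\gamma_k\delta+1$. Apply the strong Markov property
and Lemma~\ref{l2.3} at the times $\sigma$ and $i$, and sum over $j$. This gives
\begin{equation}\label{2.4}
\limsup_{k\to\infty}\Pr\{X_k\text{ is not good}\}
\le\lim_{k\to\infty}N\Big(\frac{C(\gamma_k\delta+1)}{\gamma_k\eps^2}\Big)^2
\le\frac{(T+1)C^2\delta}{\eps^4}.
\end{equation}

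Now let $\Phi$ be a function on $D$ with Lipschitz constant at most one for
$d$. Since $w^\delta$ is a continuous function of $(w(t_0),\dots,w(t_N))$,
Lemma~\ref{l2.2} gives $\E\Phi(X_k^\delta)\to\E\Phi(y^\delta)$. By
Lemma~\ref{l2.4}(i) and \eqref{2.4},
\begin{align*}
\limsup_{k\to\infty}|\E\Phi(X_k)-\E\Phi(y)|
&\le\limsup_{k\to\infty}\E\,d(X_k,X_k^\delta)+\E\,d(y,y^\delta)\\
&\le6\eps+\frac{(T+1)C^2\delta}{\eps^4}+\Pr\{d(y,y^\delta)>3\eps\}.
\end{align*}
As $\delta\to0$ the right side tends to $6\eps$, by Lemma~\ref{l2.4} and
dominated convergence. Since $\eps$ is arbitrary, $\E\Phi(X_k)\to\E\Phi(y)$.
Bounded Lipschitz functions determine convergence in distribution, so the
proof is complete. \qed

\section{Representation of the limit functions}

Conditions (1.A)--(1.C) imply (2.A). Thus Theorem~\ref{t2.1} contains
Theorem~\ref{t1.1}, apart from the assertion that $R$ and $F$ have the forms
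needed to define a CBI-process. That assertion is Lemma~2.1(i) of Li (2006),
where the reader is referred to earlier papers for the argument. We prove it
here so that nothing is taken from that source.

Let $\mathscr{B}$ be the class of \textit{Bernstein functions}, that is,
functions on $(0,\infty)$ of the form
\begin{equation}\label{3.1}
B(\lambda)=a_0+a_1\lambda+\int_0^\infty(1-e^{-\lambda u})\nu(du),
\end{equation}
with $a_0,a_1\ge0$ and $\int_0^\infty(1\land u)\nu(du)<\infty$. We use the
classical fact that a finite pointwise limit of a sequence in $\mathscr{B}$
belongs to $\mathscr{B}$; see Schilling et al.\ (2012, Chapter~3).

\begin{lemma}\label{l3.1}
Under {\rm(1.B)} and {\rm(1.C)}, the limits $R$ and $F$ are of the forms
\eqref{1.2} and \eqref{1.3}.
\end{lemma}

\proof Put $\ell_k(\lambda)=k(1-e^{-\lambda/k})$. By concavity, $F_k$ and $R_k$
converge locally uniformly on $(0,\infty)$, so $F_k\circ\ell_k\to F$ and
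$R_k\circ\ell_k\to R$ there. The function
$F_k(\ell_k(\lambda))=\gamma_k[1-h_k(e^{-\lambda/k})]$ is in $\mathscr{B}$. Hence
$F\in\mathscr{B}$, and $F(0+)=F(0)=0$ gives \eqref{1.3}.

By (1.C), the numbers $\beta_k=R_k'(0+)$ are bounded, and the increasing
functions
\[
B_k(\lambda)=\beta_k-R_k'(\ell_k(\lambda))
=\gamma_k[g_k'(1-)-g_k'(e^{-\lambda/k})]\in\mathscr{B}
\]
are uniformly bounded on bounded intervals. By Helly's theorem, along a
subsequence $\beta_k\to\beta_*$ and $B_k\to B$ pointwise, with $B$ as in
\eqref{3.1}. Passing to the limit in
$R_k(\ell_k(\lambda))=\int_0^\lambda[\beta_k-B_k(s)]e^{-s/k}ds$ gives
$R(\lambda)=\beta_*\lambda-\int_0^\lambda B(s)ds$. This is \eqref{1.2} with
$\beta=\beta_*-a_0$, $\alpha=a_1/2$ and $\mu(du)=u^{-1}\nu(du)$. \qed

Lemma~\ref{l3.1} and Theorem~\ref{t2.1} together prove Theorem~\ref{t1.1}.

\section*{References}

\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep0pt}

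\item Aliev, S.A. and Shchurenkov, V.M. (1982). Transitional phenomena and
the convergence of Galton-Watson processes to Ji\v{r}ina processes.
\textit{Theory Probab. Appl.} \textbf{27}, 472--485.

\item Bansaye, V. and Simatos, F. (2015). On the scaling limits of
Galton-Watson processes in varying environments. \textit{Electron. J.
Probab.} \textbf{20}. arXiv:1112.2547.

\item Billingsley, P. (1999). \textit{Convergence of Probability Measures},
2nd ed. Wiley, New York.

\item B\"ottcher, B. (2014). Embedded Markov chain approximations in
Skorokhod topologies. arXiv:1409.4656.

\item Caballero, M.E., P\'erez Garmendia, J.L. and Uribe Bravo, G. (2013).
A Lamperti-type representation of continuous-state branching processes with
immigration. \textit{Ann. Probab.} \textbf{41}, 1585--1627.

\item Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes:
Characterization and Convergence}. Wiley, New York.

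\item Fang, R., Li, Z. and Liu, J. (2022). A scaling limit theorem for
Galton-Watson processes in varying environments. arXiv:2204.06339.

\item Gikhman, I.I. and Skorokhod, A.V. (1974). \textit{The Theory of
Stochastic Processes I}. Springer, Berlin.

\item Jacod, J. and Shiryaev, A.N. (2003). \textit{Limit Theorems for
Stochastic Processes}, 2nd ed. Springer, Berlin.

\item Kawazu, K. and Watanabe, S. (1971). Branching processes with
immigration and related limit theorems. \textit{Theory Probab. Appl.}
\textbf{16}, 36--54.

\item Li, Z. (2006). A limit theorem of discrete Galton-Watson branching
processes with immigration. \textit{J. Appl. Probab.} \textbf{43}, 289--295.

\item Li, Z. (2012). Continuous-state branching processes. arXiv:1202.3223.

\item Li, Z. (2019). Continuous-state branching processes with immigration.
arXiv:1901.03521.

\item Pollard, D. (1984). \textit{Convergence of Stochastic Processes}.
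Springer, New York.

\item Rockafellar, R.T. (1970). \textit{Convex Analysis}. Princeton
University Press, Princeton.

\item Schilling, R.L., Song, R. and Vondra\v{c}ek, Z. (2012).
\textit{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter,
Berlin.

\item Trotter, H.F. (1958). Approximation of semi-groups of operators.
\textit{Pacific J. Math.} \textbf{8}, 887--919.

\end{list}

\end{document}
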